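# The supercritical Lane–Emden equation on Riemannian manifolds: existence, and Liouville theorems beyond the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** On complete manifolds with nonnegative Ricci curvature, the equation $-\Delta_pu=u^\alpha$ is now understood up to and including the Sobolev exponent. We treat the supercritical range under Euclidean volume growth. If no tangent cone at infinity contains a line, or if the sectional curvature is nonnegative, we construct positive solutions for every $1<p<n$ and every exponent between the Sobolev exponents of dimensions $n$ and $n-1$. Thus the known Liouville theorem is sharp on each such manifold. A lower Ricci bound alone does not suffice: for $n\ge4$, $n-1<p<n$ and any supercritical exponent, we construct a metric of positive Ricci curvature on $\mathbb R^n$, bi-Lipschitz to the flat one, which carries no positive solution at all.

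## 1. Introduction

We study positive solutions of
$$-\Delta_pu=u^\alpha,\qquad 1<p<n, \tag{1.1}$$
on a complete noncompact manifold $(M^n,g)$ with $\mathrm{Ric}\ge0$. Solutions are locally bounded weak solutions, so they have locally Hölder continuous gradients [To]. The Sobolev exponents of dimensions $n$ and $n-1$ are
$$p_s=\frac{(n+1)p-n}{n-p},\qquad \bar p_s=\frac{np-n+1}{(n-1-p)^+}.$$
Here $\bar p_s=\infty$ if $p\ge n-1$. For $p=2$ they equal $\frac{n+2}{n-2}$ and $\frac{n+1}{n-3}$.

Nonexistence in the subcritical range is due to Gidas and Spruck [GS] for $p=2$, to Serrin and Zou [SZ] on $\mathbb R^n$, and to He, Sun and Wang [HSW1] for all $p$, all $\alpha<p_s$ and all $M$. The last three authors recently proved [HSW2] that a positive solution with $\alpha=p_s$ exists only if $M=\mathbb R^n$.

These theorems are optimal in the class $\mathrm{Ric}\ge0$ because $\mathbb R^n$ carries radial solutions for all $\alpha\ge p_s$. On every other manifold, however, the Liouville theorem survives at $p_s$. This leaves the following problem.

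*On a given nonflat manifold with nonnegative Ricci curvature, does the Liouville theorem stop at the Sobolev exponent?*

Some volume growth is needed even for supersolutions to exist [GSu]. We assume Euclidean volume growth, $\mathrm{Vol}\,B_r\ge cr^n$. The difficulty is that variational methods do not apply above $p_s$, and $M$ has no symmetry. Its tangent cones at infinity may be singular and nonunique, and $M$ approaches them at no definite rate.

The closest earlier work known to us is Euclidean and has $p=2$. Dávila, del Pino, Musso and Wei [DPM, DPMW] perturbed the radial solutions in exterior domains and in the presence of potentials. They showed that translations obstruct the linear theory when $\alpha\le\bar p_s$. The same exponent occurs in Zou's symmetry theorem [Zo].

*We show that the answer depends on lines in the tangent cones at infinity. Without such lines, the Liouville theorem stops exactly at $p_s$. With them, it can hold for supercritical exponents.*

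## 2. Main results and ideas of proof

Fix $o\in M$ and let $d$ be the distance from $o$. For $\alpha>p_s$ put
$$m=\frac p{\alpha+1-p},\qquad \beta=n-m\alpha=n-p-(p-1)m,\qquad L=(m^{p-1}\beta)^{m/p}.$$
Then $\beta>m$, and
$$\alpha\le\bar p_s\iff p(m+1)\ge n-1\iff p\beta\le n-1. \tag{2.1}$$
Under our assumptions, each tangent cone at infinity is a metric cone $C(X)$ [CC]. We call $X$ a *cross-section* and list its Laplace eigenvalues as $0=\lambda_0<\lambda_1\le\cdots$.

**Theorem 2.1.** *Let $M^n=\mathbb R^k\times N$, $k\ge0$, be complete with $\mathrm{Ric}\ge0$ and Euclidean volume growth. Assume that no tangent cone of $N$ at infinity contains a line. Then $\Lambda:=\inf_X\lambda_{k+1}(X)>n-1$, the infimum being over the cross-sections of $M$.*

*Let $1<p<n$, $\alpha>p_s$ and $p\beta<\Lambda$; this includes all $\alpha\in(p_s,\bar p_s]$. Then for every sufficiently large $\ell$, equation (1.1) has a positive solution with*
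$$u(o)=\ell^{-m},\qquad \lim_{d(x)\to\infty}d(x)^mu(x)=L.$$

For the Laplacian, lines cause no difficulty above $\bar p_s$.

**Theorem 2.2.** *Let $M^n$, $n\ge4$, be complete with $\mathrm{Ric}\ge0$ and Euclidean volume growth. Let $p=2$ and $\alpha>\frac{n+1}{n-3}$. If $2\beta$ is not an eigenvalue of any cross-section, then (1.1) has positive solutions with $u\asymp(1+d)^{-m}$ and arbitrarily small supremum. If the tangent cone at infinity is unique, the hypothesis excludes only finitely many $\alpha$.*

**Corollary 2.3.** *Let $M^n$ be complete with $\mathrm{Ric}\ge0$ and Euclidean volume growth. Assume one of the following:*

*(i) the sectional curvature is nonnegative;*

*(ii) $|\mathrm{Rm}|=O(d^{-2})$;*

*(iii) no tangent cone at infinity contains a line.*

*Then, for $1<p<n$ and real $\alpha\le\bar p_s$, equation (1.1) has a positive solution if and only if $\alpha>p_s$, or $\alpha=p_s$ and $M=\mathbb R^n$. In case (i) with $p=2$, solutions exist for all $\alpha>p_s$ with at most finitely many exceptions.*

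When $p\ge n-1$, for instance for the Laplacian on three-manifolds, this decides every exponent.

*Proof.* In case (i), the tangent cone is unique and contains a line only if the manifold does [ABFP, §4]. So Theorem 2.1 applies once the maximal Euclidean factor is split off. In case (ii), every tangent cone is regular away from its vertex. If one contains a line, it splits and its vertex is regular too. Then it is $\mathbb R^n$, and so is $M$ by Bishop–Gromov rigidity. Now combine Theorems 2.1 and 2.2 with [HSW1, HSW2]. ∎

The hypothesis on lines cannot be dropped.

**Theorem 2.4.** *Let $n\ge4$, $2\le p<n$, and let $I\subset(p_s,\bar p_s)$ be a compact interval. There is a metric on $\mathbb R^n$ with $\mathrm{Ric}>0$, bi-Lipschitz equivalent to the Euclidean metric, such that for every $\alpha\in I$:*

*(a) if $p>n-1$, so that $\bar p_s=\infty$, then (1.1) has no positive solution;*

*(b) for any $p\in[2,n)$, (1.1) has no positive solution with $u\le1$ and $u=O(d^{-m})$.*

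Part (a) assumes nothing about the solution. These manifolds carry positive supersolutions, by (3.2) below. They also have a unique tangent cone, so Theorem 2.2 shows that $\bar p_s$ is sharp in (b) when $p=2$.

We do not know whether the restrictions in (b) can be removed for $p=2$. We also do not treat slower volume growth, or the exponents above $\bar p_s$ left out by Theorems 2.1 and 2.2.

Theorem 2.1 is proved by degree theory. The homotopy replaces $u^\alpha$ by its values along a single ray, which needs no smooth structure at infinity. The a priori estimate comes from a rigidity theorem on singular cones. Theorem 2.2 carries the weighted linear theory of [DPM] over to $M$ by compactness and duality. The hypothesis on lines also appears in the isoperimetric problem [ABFP].

For Theorem 2.4 we perturb a doubly warped metric of Kasue–Washio type [KaW] and use an identity of Kazdan–Warner type [KW]. The new point is a compactly supported perturbation whose pairing with the stress tensor of *every* solution under consideration is positive.

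Section 3 collects the preliminaries. Sections 4 and 5 prove the existence and Liouville theorems. Two technical lemmas are in the appendix.

## 3. Basic formulas and inequalities

In Sections 3 and 4, $M$ has $\mathrm{Ric}\ge0$ and Euclidean volume growth, and $\alpha>p_s$. Put $M_\ell=(M,\ell^{-2}g)$, and let $d$ refer to the metric in use. If $u$ solves (1.1) on $M_\ell$, then $\sigma^mu$ solves it on $M_{\sigma\ell}$. On a tangent cone $\mathcal C$ we write $o$ for the vertex and $r$ for the distance from it. We use four known facts.

**Fact 1** ([SC, CC]). On all $M_\ell$ and all tangent cones, $\mathrm{Vol}\,B_r\asymp r^n$. The Poincaré inequality and $\|\phi\|_{n/(n-1)}\le C\|\nabla\phi\|_1$ hold with uniform constants. Hence the comparison principle holds, and the Caccioppoli, Harnack and Hölder estimates for $-\Delta_pv=f\in L^\infty$ are uniform.

**Fact 2** ([CC, K1]). The cross-sections form a compact family of $\mathrm{RCD}(n-2,n-1)$ spaces, on which the eigenvalues are continuous. On $C(X)$ the measure is $r^{n-1}dr\,dX$, and $|\nabla v|^2=v_r^2+r^{-2}|\nabla_Xv|^2$. The standard heat kernel and Bakry–Émery estimates give the following.

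- The number of eigenvalues below $K$ is at most $C(K)$, and so are the Lipschitz norms of the corresponding normalized eigenfunctions.
- The heat semigroup satisfies $\|\phi-P_s\phi\|_{L^1(X)}\le C\sqrt s\,\|\nabla\phi\|_{L^1(X)}$.

**Fact 3** (Wolff estimate, [KM, Ha]). If $v\ge0$ and $-\Delta_pv=f\ge0$ in $B_{4r}(x)$, then
$$v(x)\le C\inf_{B_r(x)}v+C\int_0^{2r}\Big(s^{p-n}\int_{B_s(x)}f\Big)^{\frac1{p-1}}\frac{ds}s.$$

**Fact 4** ([BG, §3]). The Euclidean radial solution $U$ with $U(0)=1$ is positive and decreasing. As $r\to\infty$,
$$r^mU\to L,\qquad -rU'/U\to m,\qquad rU^\alpha/|U'|^{p-1}\to\beta.$$

Set $U_\sigma(r)=\sigma^mU(\sigma r)$ and $U_\infty=Lr^{-m}$, so that $U_\sigma\asymp(\sigma^{-1}+r)^{-m}$. For functions of $r$ define
$$G_0f(r)=\int_r^\infty\Big(s^{1-n}\int_0^sf(t)t^{n-1}dt\Big)^{\frac1{p-1}}ds. \tag{3.1}$$
On $M_\ell$, let $Gf$ be the increasing limit of the solutions $v_j\in W_0^{1,p}(B_j)$ of $-\Delta_pv_j=f\ge0$. Both operators are monotone and homogeneous of degree $\frac1{p-1}$. For $\sigma<\infty$,
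$$0\le f\le 2^\alpha U_\sigma(d)^\alpha\quad\Longrightarrow\quad Gf\le CU_\sigma(d). \tag{3.2}$$
Indeed, testing with a truncation of $v_j$ gives $\inf_{B_{j/8}(x)}v_j\le Cj^{-m}$ for large $j$. Also $s^{-n}\int_{B_s(x)}f\le C(\sigma^{-1}+d(x)+s)^{-m\alpha}$. Now apply Fact 3, using $m\alpha=m(p-1)+p$.

**Lemma 3.1.** *Let $0\le v\le Cr^{-m}$ satisfy $f_1(r)\le-\Delta_pv\le f_2(r)$ on $\mathcal C\setminus\{o\}$, where $0\le f_i\le Cr^{-m\alpha}$. Then $G_0f_1\le v\le G_0f_2$.*

*Proof.* Add $\pm\varepsilon$ to the inner integral in (3.1), using signed powers. This gives radial solutions $v_+$ for $f_2$ and $v_-$ for $f_1$. They vanish at infinity and behave like $\pm c\,r^{-(n-p)/(p-1)}$ at $0$. Since $m<\frac{n-p}{p-1}$, comparison on annuli gives $v_--\varepsilon\le v\le v_++\varepsilon$. Let $\varepsilon\to0$. ∎

For $\sigma,R\in(0,\infty]$ define
$$W=\bar c+G_0(U_\sigma^\alpha1_{r<R}),\qquad Z=-W',\qquad V=\alpha U_\sigma^{\alpha-1}1_{r<R},\qquad \varpi=U_\sigma(\min\{r,R\}).$$
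The constant $\bar c\ge0$ is chosen so that $W=U_\sigma$ for $r<R$. Put $p'=\frac p{p-1}$ and
$$\mathcal L_\lambda\xi=(p-1)r^{1-n}(r^{n-1}Z^{p-2}\xi')'-\lambda r^{-2}Z^{p-2}\xi.$$
Differentiating the equation for $W$ gives
$$\mathcal L_{n-1}Z+VZ\le0, \tag{3.3}$$
with equality except for a negative point mass at $r=R$. When $\sigma=\infty$ and $r<R$, the equation $\mathcal L_\lambda\xi+V\xi=0$ is of Euler type. Its exponents are $\mu-m$, where
$$(p-1)\mu^2+(p-1)(\beta-m)\mu+p\beta=\lambda. \tag{3.4}$$

**Lemma 3.2.** *Let $|\xi|\le C\varpi$ on $(0,\infty)$. Then $\xi\equiv0$ in each of the following cases:*

*(a) $\mathcal L_\lambda\xi+\tau V\xi=0$, with $\tau\in[0,1]$ and $\lambda>\max\{n-1,p\beta\}$;*

*(b) $\mathcal L_0\xi+V\xi=0$, and either $\sigma=\infty$ or $\xi=O(r^{p'})$ as $r\to0$.*

*Proof.* (a) By (3.3) and Kato's inequality, $h=|\xi|/Z$ satisfies
$$(p-1)(r^{n-1}Z^ph')'\ge(\lambda-n+1)r^{n-3}Z^ph. \tag{3.5}$$
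At each end of $(0,\infty)$, $rZ'/Z$ has a limit $z$. The function $r^s$ is a supersolution of (3.5) near that end if
$$q(s):=(p-1)s(s+n-2+pz)<\lambda-n+1.$$
In every case there is such an $s$ with $h=o(r^s)$:

| End | $z$ | Size of $h$ | Choice of $s$ |
|---|---|---|---|
| $r\to0$, $\sigma<\infty$ | $\frac1{p-1}$ | $O(r^{-z})$ | $2-n-pz$ |
| $r\to0$, $\sigma=\infty$ | $-m-1$ | $O(r)$ | $0$ |
| $r\to\infty$, $R<\infty$ | $-\frac{n-1}{p-1}$ | $O(r^{-z})$ | $2-n-pz=1-z$ |
| $r\to\infty$, $R=\infty$ | $-m-1$ | $O(r)$ | slightly above $1$ |

In the first three rows $q(s)=0$, and in the last $q(1)=p\beta-n+1$. The powers $r^{\pm\varepsilon}$ are also supersolutions near each end for small $\varepsilon$. Comparison with $Cr^{\pm\varepsilon}+\eta r^s$, followed by $\eta\to0$, shows that $h\to0$ at both ends. The maximum principle gives $h\equiv0$.

(b) Let $\sigma=\infty$. For $\lambda=0$ both roots of (3.4) have negative real part, so $r^m\xi$ is unbounded at $0$ unless $\xi\equiv0$.

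Let $\sigma<\infty$. Near $0$, the function $Z_0=mU_\sigma+rU_\sigma'$ is a solution with $Z_0(0)>0$. Hence $(\xi/Z_0)'=c\,r^{1-n}Z^{2-p}Z_0^{-2}$, which is comparable to $c\,r^{p'-1-n}$. The bound $\xi=O(r^{p'})$ forces first $c=0$ and then $\xi\equiv0$. ∎

In the setting of Theorem 2.1, take $o\in\{0\}\times N$. Call a function *even* if it is invariant under $(x,y)\mapsto(-x,y)$. This notion passes to tangent cones and cross-sections.

**Lemma 3.3.** *We have $\Lambda>n-1$, and every nonconstant even eigenfunction of a cross-section has eigenvalue at least $\Lambda$.*

*Proof.* The Lichnerowicz inequality gives $\lambda_1\ge n-1$, and the coordinates of $\mathbb R^k$ give $k$ odd eigenfunctions with eigenvalue $n-1$. If $\lambda_{k+1}(X)=n-1$, then $C(X)$ splits off $\mathbb R^{k+1}$ by [K2, Theorem 1.4]. This is excluded by hypothesis. The infimum defining $\Lambda$ is attained, by Fact 2. ∎

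## 4. Existence theorems

We first work under the hypotheses of Theorem 2.1. Given $\sigma$, let $\mathcal C'=\mathcal C$ if $\sigma<\infty$, and $\mathcal C'=\mathcal C\setminus\{o\}$ if $\sigma=\infty$.

**Proposition 4.1.** *There is $\delta\in(0,\frac12)$ with the following property. Let $\mathcal C$ be a tangent cone, $\gamma$ a ray from its vertex, $\tau\in[0,1]$ and $\sigma R\ge1$. Let $u=c+v$ be even and continuous on $\mathcal C'$, where $c$ is constant, $c=0$ if $R=\infty$, and $0\le v\le Cr^{-m}$. Suppose that*
$$-\Delta_pv=\big(\tau u^\alpha+(1-\tau)u(\gamma(r))^\alpha\big)1_{r<R}\quad\text{on }\mathcal C',\qquad |u/U_\sigma-1|\le\delta\quad\text{for }r<R.$$
*If $\sigma<\infty$, suppose also that $u(o)=U_\sigma(0)$. Then $u=U_\sigma$ for $r\le R$.*

*Proof.* Otherwise there is a sequence of such data with
$$0<\kappa:=\sup_{r<R}|u/U_\sigma-1|\to0.$$
We suppress the index and put $\psi=u-W$. Lemma 3.1 and homogeneity give $|v-(W-\bar c)|\le C\kappa(W-\bar c)$. Evaluating at $r=R$ bounds $c-\bar c$, and we obtain
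$$|\psi|\le C\kappa\varpi. \tag{4.1}$$

**Step 1. Normalization.** Let $\sigma<\infty$ and $\rho\le1/\sigma$. In $B_\rho$ we compare $u$ with $(1\pm C\kappa)(U_\sigma-U_\sigma(\rho))$ plus constants. This gives
$$\min_{r=\rho}\psi-C\kappa\sigma^m(\sigma\rho)^{p'}\le\psi\le\max_{r=\rho}\psi+C\kappa\sigma^m(\sigma\rho)^{p'}\quad\text{in }B_\rho. \tag{4.2}$$
Fix $\rho_0\le1$ with $U(\rho_0)\ge\frac12$ and $C\rho_0^{p'}\le\frac14$. By (4.2) and the definition of $\kappa$, some point with $\rho_0/\sigma\le r\le R$ satisfies $|\psi|\ge\kappa U_\sigma/8$. Such a point obviously exists when $\sigma=\infty$ as well.

Rescale so that this point has $r=1$. Then $\sigma\ge\rho_0$ and $R\ge1$. Along a subsequence, $\tau$, $\sigma$ and $R$ converge, the last two possibly to $\infty$. The profiles $W$ converge in $C^1_{loc}(0,\infty)$.

**Step 2. Linearization.** On any fixed annulus, $Z\asymp1$. Put
$$\mathcal A(\zeta)=|\nabla W+\zeta|^{p-2}(\nabla W+\zeta)-|\nabla W|^{p-2}\nabla W,\qquad \Phi(t)=(1+t)^{p-2}t^2.$$
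Then
$$-\operatorname{div}\mathcal A(\nabla\psi)=V\big(\tau\psi+(1-\tau)\psi(\gamma(r))\big)+O(\kappa^2). \tag{4.3}$$
Lemma A.2 applies and gives $\int\Phi(|\nabla\psi|)\le C\kappa^2$ on annuli. Since $t^{\min\{p,2\}}\le\kappa^{\min\{p,2\}}(1+C\kappa^{-2}\Phi(t))$, the functions $\hat\psi=\psi/\kappa$ are locally bounded in $W^{1,\min\{p,2\}}$.

For every $\zeta$ we have
$$\big|\mathcal A(\zeta)-Z^{p-2}(\zeta+(p-2)\zeta_r\partial_r)\big|\le C\Phi(|\zeta|).$$
Thus replacing $\mathcal A(\nabla\psi)$ in (4.3) by its linear part produces an error $O(\kappa^2)$ in $L^1$.

**Step 3. The nonradial modes vanish.** Let $\phi$ be a normalized even eigenfunction of $X$ with eigenvalue in $(0,K]$. Let $\xi(r)$ be the $\phi$-coefficient of $\hat\psi(r,\cdot)$. Test (4.3) with $\chi(r)\phi$, where $\chi\in C_c^\infty(0,\infty)$. The term containing $\gamma$ is radial and drops out.

By Step 2 and Fact 2, a subsequence of the $\xi$ converges locally uniformly to a solution of $\mathcal L_\lambda\xi+\tau V\xi=0$. Here $\lambda\ge\Lambda$, and $|\xi|\le C\varpi$ by (4.1). Lemma 3.2(a) shows that the limit is zero. The odd coefficients vanish by symmetry.

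Let $\xi^0(r)$ be the mean of $\hat\psi(r,\cdot)$, and let $\xi^i$ be its other coefficients. Fact 2 gives
$$\|\hat\psi-\xi^0\|_{L^1(X)}\le C\sqrt s\,\|\nabla_X\hat\psi\|_{L^1(X)}+C\sum_{0<\lambda_i\le K}|\xi^i|+Ce^{-sK}.$$
Integrate in $r$, pass to the limit along the sequence, and then let $K\to\infty$ and $s\to0$. It follows that $\hat\psi-\xi^0\to0$ in $L^1$ on annuli, and hence in $L^2$.

**Step 4. The radial mode vanishes.** Along a subsequence, $\xi^0$ converges locally uniformly to a function $\xi$. Apply Lemma A.2 to $\psi-\kappa\xi(r(x))$ on $B_{2\rho}(x)$, pass to the limit, and let $\rho\to0$. This shows that $\hat\psi-\xi(r)\to0$ uniformly on annuli. In particular $\hat\psi(\gamma(r))\to\xi(r)$, and (4.3) yields
$$\mathcal L_0\xi+V\xi=0.$$
If the limit $\sigma$ is finite, then (4.2) and $\psi(o)=0$ give $\xi=O(r^{p'})$. So $\xi\equiv0$ by Lemma 3.2(b). But $|\xi(1)|\ge U_\sigma(1)/8$ by Step 1, a contradiction. ∎

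*Proof of Theorem 2.1.* We work on $M_\ell$ and fix a ray $\gamma$ from $o$. For $R\ge1$, let $E$ be the Banach space of even continuous functions on $\bar B_R$. Set
$$\mathcal O=\{u\in E:\ |u/U(d)-1|<\delta\}.$$
Let $(\tau,s)$ run along the segments from $(1,1)$ to $(0,1)$ and from $(0,1)$ to $(0,0)$. For $u\in\bar{\mathcal O}$ define
$$f=\big(\tau u^\alpha+(1-\tau)u(\gamma(d))^\alpha\big)1_{d<R},\qquad w=s\,Gf+(1-s)(G_0f)(d),$$
$$\mathcal T_{\tau,s}u=1+w-w(o).$$
The term $G_0f$ occurs only when $\tau=0$, and then $f$ is a function of $d$. Monotonicity, homogeneity and the Hölder estimate show that $\mathcal T$ is a continuous compact homotopy.

**Claim.** *If $\ell$ is large, then for no $R\ge1$ does any $\mathcal T_{\tau,s}$ have a fixed point on $\partial\mathcal O$.*

Suppose instead that $\ell_j\to\infty$, and that $u_j$ are fixed points with $|u_j/U(d)-1|=\delta$ at $x_j\in\bar B_{R_j}$. Write $u_j=c_j+w_j$, which extends $u_j$ to all of $M$. Rescale by $\sigma_j=\max\{1,d(x_j)\}$, and keep the notation. The reference profile becomes $U_{\sigma_j}$, and still $R_j\ge1$. By (3.2),
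$$w_j\le CU_{\sigma_j}(d),\qquad |c_j|\le CU_{\sigma_j}(R_j).$$

Along a subsequence the parameters converge, the manifolds converge to a tangent cone, and $\gamma$ converges to a ray. The functions $Gf_j$ and $u_j$ converge locally uniformly on $\mathcal C'$ to limits $v$ and $u$. By Lemma A.1, $v$ satisfies the equation in Proposition 4.1.

If $s_j<1$ along the subsequence, the limit source $f$ is radial. Lemma 3.1 then gives $v=G_0f=\lim G_0f_j$. So $u=c+v$ in all cases, and Proposition 4.1 gives $u=U_\sigma$ for $r\le R$. This is false at the limit of $x_j$, which lies in $\mathcal C'$. The claim follows.

At the end of the homotopy,
$$\mathcal T_{0,0}u(x)=1-\int_0^{d(x)}\Big(t^{1-n}\int_0^tu(\gamma(t'))^\alpha t'^{\,n-1}dt'\Big)^{\frac1{p-1}}dt.$$
Truncate the values $u(\gamma(t'))$ to $[U(R)/2,2]$. This leaves the map unchanged on $\bar{\mathcal O}$ and extends it to a compact map of $E$ with bounded image. By Gronwall's inequality its only fixed point is $U(d)$. Hence the Leray–Schauder degree on $\mathcal O$ is $1$.

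Therefore $\mathcal T_{1,1}$ has a fixed point in $\mathcal O$. It solves (1.1) in $B_R$ and equals $1$ at $o$. Letting $R\to\infty$, we obtain a solution on $M_\ell$ with $|u/U(d)-1|\le\delta$. Each of its blow-down limits equals $Lr^{-m}$, by Lemma A.1 and Proposition 4.1 with $\sigma=R=\infty$. Thus $d^mu\to L$, and $\ell^{-m}u$ is the required solution on $M$. ∎

We turn to Theorem 2.2. Now $p=2$ and $\beta=n-2-m>m+1$. On $M_\ell$ put
$$\rho=1+d,\qquad P=-\Delta-\alpha U(d)^{\alpha-1},\qquad \|f\|_*=\sup\rho^{m+2}|f|.$$

**Lemma 4.2.** *For large $\ell$, the equation $P\psi=f$ has a solution with $|\psi|\le C\|f\|_*\rho^{-m}$, where $C$ is independent of $\ell$.*

*Proof.* For $s\ge1$ let $\omega=\rho^\beta\min\{\rho/s,s/\rho\}^\varepsilon$. We claim that there are $\varepsilon>0$ and $C$ such that, for all large $\ell$ and all $s$,
$$\sup\omega|w|\le C\sup\omega\rho^2|Pw|,\qquad w\in C_c^\infty(M). \tag{4.4}$$
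If not, take counterexamples with $\varepsilon_j\to0$ and $C_j,\ell_j\to\infty$. Let $x_j$ maximize $\omega|w_j|$. Rescale by $\sigma_j=\max\{1,d(x_j)\}$ and normalize $w_j(x_j)=1$. Lemma A.1 gives a nonzero limit on some $\mathcal C'$ with
$$\Delta w+\alpha U_\sigma^{\alpha-1}w=0,\qquad |w|\le C(\sigma^{-1}+r)^{-\beta}.$$
Each eigenfunction coefficient $\xi$ solves $\mathcal L_\lambda\xi+V\xi=0$ with $R=\infty$. We show that it vanishes.

**Case 1. $\sigma=\infty$.** If $\xi\ne0$, then (3.4) has a root with real part $m-\beta$. This happens only for $\lambda=2\beta$, which is excluded.

**Case 2. $\sigma<\infty$ and $\lambda\ge n-1$.** By (3.5), $h=|\xi|/Z$ satisfies $(r^{n-1}Z^2h')'\ge0$. At $0$ we have $h=O(r^{-1})$, while $\int_r^{r_1}t^{1-n}Z^{-2}dt\asymp r^{-n}$. So comparison gives $h\le h(r_1)$ on $(0,r_1)$. Since $h(r_1)=O(r_1^{m+1-\beta})\to0$, we get $h\equiv0$.

**Case 3. $\sigma<\infty$ and $\lambda=0$.** In the variable $\log r$, the function $r^m\xi$ solves an equation with asymptotically constant coefficients. The characteristic roots are those of (3.4), and both have real part greater than $m-\beta$. By Perron's theorem, no nonzero solution is $O(r^{m-\beta})$.

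Thus $w=0$, and (4.4) is proved.

Now let $f$ be supported in $\{s\le\rho<2s\}$, with $\|f\|_*\le1$. Then $|\int fw|\le C\sup\omega|w|$. By (4.4) and the Hahn–Banach theorem, there is a measure $\psi$ with
$$P\psi=f,\qquad \int\omega^{-1}\rho^{-2}\,d|\psi|\le C.$$
By elliptic regularity $\psi$ is a continuous function. The mean value inequality on $B_{\rho(x)/2}(x)$ gives $|\psi|\le C\rho^{-m}\min\{\rho/s,s/\rho\}^\varepsilon$. For general $f$, decompose and sum over $s=2^i$. ∎

*Proof of Theorem 2.2.* Let $u_0=G(U(d)^\alpha)$ on $M_\ell$. Then $u_0/U(d)\to1$ uniformly as $\ell\to\infty$. Otherwise, rescaling at the bad points and using (3.2) and Lemma A.1, we would contradict Lemma 3.1.

Define $e_i=\Delta u_i+u_i^\alpha$ and $u_{i+1}=u_i+\psi_i$, where $P\psi_i=e_i$ is solved by Lemma 4.2. Then $\|e_0\|_*\to0$ as $\ell\to\infty$, and
$$e_{i+1}=u_{i+1}^\alpha-u_i^\alpha-\alpha U(d)^{\alpha-1}\psi_i.$$
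Hence $\|e_{i+1}\|_*\le\frac12\|e_i\|_*$ as long as $u_i/U(d)$ and $u_{i+1}/U(d)$ are close to $1$. For large $\ell$ this persists by induction. The iterates converge to a solution $u\asymp U(d)$, which we scale back to $M$.

Finally, $2\beta$ is bounded and strictly increasing in $\alpha$. It therefore meets a single discrete spectrum only finitely often. ∎

## 5. Liouville theorems

In this section $n\ge4$, $2\le p<n$ and $\alpha\in I$, and constants are uniform over $I$. For a positive solution put
$$F=\frac{u^{\alpha+1}}{\alpha+1},\qquad T=|\nabla u|^{p-2}du\otimes du-\Big(\frac{|\nabla u|^p}p-F\Big)g.$$
The stress tensor $T$ is continuous and divergence free; see [DMS] for $C^1$ solutions. Thus, for smooth bounded domains $D$ and smooth vector fields $Y$,
$$\int_D\langle T,\nabla Y\rangle=\int_{\partial D}T(Y,\nu). \tag{5.1}$$
Testing (1.1) with $\zeta^pu^{1-p}$ gives
$$\int\zeta^p\big(u^{\alpha+1-p}+|\nabla\log u|^p\big)\le C\int|\nabla\zeta|^p. \tag{5.2}$$

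Write $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}\ni(t,y)$, $r=|y|$ and $o=0$. Let $\nabla'$ be the gradient in $y$. Our model is
$$g_0=dt^2+dr^2+(\arctan r)^2g_{S^{n-2}},$$
and $B_R$ denotes its balls about $o$. This metric has $\mathrm{Ric}\ge0$ and quadratic volume growth. Hence there are cutoffs $\zeta_i$, equal to $1$ on $B_i$, with $|\nabla\zeta_i|\le1$ and $\int|\nabla\zeta_i|^2\to0$.

**Lemma 5.1.** *For each $\varepsilon_0>0$ there is $R_0\ge2$ such that every $p$-harmonic function $w$ on $(B_{R_0},g_0)$ satisfies*
$$\int_{B_1}|\nabla'w|^p\le\frac{\varepsilon_0}{|B_{R_0}|}\int_{B_{R_0}}|\nabla w|^p.$$

*Proof.* Otherwise take counterexamples on $B_j$, normalized so that $|\nabla w_j|^p$ has mean $1$. The Poincaré inequality, local boundedness and the gradient estimate of Wang and Zhang [WZ] give $|\nabla w_j|\le C$ on $B_{j/8}$. A subsequence converges in $C^1_{loc}$, up to constants, to an entire Lipschitz $p$-harmonic function $w$ with $\nabla'w\not\equiv0$.

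Let $\tilde w$ be the composition of $w$ with a translation in $t$ or a rotation in $y$. Then $z=\tilde w-w$ is bounded. Put $Q=|\nabla\tilde w|^{p-2}\nabla\tilde w-|\nabla w|^{p-2}\nabla w$. Since $p\ge2$ and the gradients are bounded, $|Q|^2\le C\langle Q,\nabla z\rangle$. Testing with $z\zeta_i^2$ gives
$$\int\zeta_i^2\langle Q,\nabla z\rangle\le C\int|\nabla\zeta_i|^2\to0.$$
So $z$ is constant. For rotations it vanishes on the axis, and it follows that $w=At+w_1(r)$. The flux $(\arctan r)^{n-2}(A^2+w_1'^2)^{(p-2)/2}w_1'$ is constant and vanishes at $r=0$. Hence $w_1'=0$, a contradiction. ∎

The next lemma selects good spheres, a device used for Lane–Emden systems in [So]. We write $D_r$ for coordinate balls.

**Lemma 5.2.** *Let $p>n-1$. Let $u>0$ solve (1.1) on $D_{4r}$ for a metric that is $K$-bi-Lipschitz to the Euclidean one. Put $s=\min_{\bar D_r}u$. Then $s\le Cr^{-m}$, and for some $\rho\in(r,2r)$,*
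$$\max_{\partial D_\rho}u\le Cs,\qquad \int_{\partial D_\rho}\big(|T|+r^{-1}u|\nabla u|^{p-1}\big)\le Cr^{n-1-p}s^p.$$
*Here $C$ depends only on $n,p,I,K$.*

*Proof.* Inequality (5.2) gives $s\le Cr^{-m}$, and also a radius $\rho$ with $\int_{\partial D_\rho}|\nabla\log u|^p\le Cr^{n-1-p}$. Since $p>n-1$, Morrey's inequality on this sphere bounds the oscillation of $\log u$. The minimum principle gives $\min_{\partial D_\rho}u\le s$. Both estimates follow, because $s^{\alpha+1}\le Cr^{-p}s^p$. ∎

**Lemma 5.3.** *Let $g_j\to g_0$ in $C^\infty_{loc}$, and let $u_j$ be positive solutions on $(\mathbb R^n,g_j)$ with exponents $\alpha_j\in I$. Assume that $p>n-1$ or that $u_j\le1$. Then $u_j(o)\to0$ and $u_j/u_j(o)\to1$ locally uniformly.*

*Proof.* By (5.2) with $\zeta=\zeta_i$, both $u_j^{\alpha_j+1-p}$ and $|\nabla\log u_j|^p$ tend to zero in $L^1_{loc}$. If the $u_j$ are locally uniformly bounded, the Harnack and Hölder estimates finish the proof. It remains to prove this boundedness when $p>n-1$. We drop the index.

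Fix a ball $B$. Use normal coordinates at $x\in\bar B$, with position field $Y$, so that $|\nabla Y-g|\le Cr^2$ on $D_{4r}$. Take $s$ and $\rho$ from Lemma 5.2. Combine (5.1) with the equation multiplied by $u$ and integrated over $D_\rho$. This gives
$$\Big(\frac{n-p}p-\frac n{\alpha+1}-Cr^2\Big)\int_{D_\rho}u^{\alpha+1}\le Cr^{n-p}s^p.$$
Since $\alpha$ is supercritical, the coefficient is bounded below by a positive constant for $r\le r_0$, where $r_0$ is independent of $j$ and $x$. Put $\vartheta(r)=r^m\min_{\bar D_r}u$. Hölder's inequality yields
$$\int_{D_\rho}u^\alpha\le Cr^{n-m\alpha}\vartheta(r)^{p\alpha/(\alpha+1)}.$$

For $\theta\in(0,1)$ let $S=\max_{\partial D_\rho}u$ and $S'=\min_{\bar D_{\theta r}}u$. If $S'>S$, test the equation in $D_\rho$ with $\min\{(u-S)^+,S'-S\}$. The capacity of $D_{\theta r}$ gives $(S'-S)^{p-1}\le C_\theta r^{p-n}\int_{D_\rho}u^\alpha$. In either case,
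$$\vartheta(\theta r)\le C\theta^m\vartheta(r)+C_\theta\vartheta(r)^{e},\qquad e=\frac{p\alpha}{(p-1)(\alpha+1)}>1.$$
Fix $\theta$ with $C\theta^m\le\frac12$. We know that $\vartheta(r_0)\to0$ uniformly in $x$. Iteration therefore gives
$$\sup_{x\in\bar B}\ \sup_{r\le r_0}\vartheta(r)\to0\qquad\text{as }j\to\infty. \tag{5.3}$$

Suppose that $\max_B u\,\mathrm{dist}(\cdot,\partial B)^m\to\infty$ along a subsequence. Let $x$ be a maximum point and put $r=u(x)^{-1/m}\to0$. Then $u\le Cu(x)$ on $D_{2r}$. Harnack's inequality gives $\vartheta(r)\ge c>0$, contradicting (5.3). ∎

*Proof of Theorem 2.4.*

**Step 1. The perturbation.** Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Let $\varphi$ be a smooth cutoff equal to $1$ on $B_{R_0}$ and supported in $B_{2R_0}$. Set
$$\eta=\frac{\int\chi}{2n\int\varphi},\qquad H=\chi\,dt^2-\eta\varphi\,g_0.$$
By volume doubling, $\eta\ge c_0/|B_{R_0}|$ with $c_0$ independent of $R_0$.

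We have $|\nabla u|^{p-2}u_t^2-\frac1p|\nabla u|^p\ge-C_p|\nabla'u|^p$. Indeed, the left side is nonnegative unless $|\nabla'u|^2\ge(1-\frac1p)|\nabla u|^2$. Therefore, in the metric $g_0$,
$$\langle T,H\rangle\ge-C_p\chi|\nabla'u|^p+\frac{n-p}p\eta\varphi|\nabla u|^p+(\chi-n\eta\varphi)F. \tag{5.4}$$
Choose $R_0$ by Lemma 5.1, with $C_p\varepsilon_0=c_0\frac{n-p}{2p}$. This fixes $H$.

**Step 2. The metrics.** For $0<\varepsilon<\frac14$ define $a(r)$ and $b(r)$ by $a(0)=0$ and
$$a'=\frac{1-2\varepsilon}{1+r^2}+\frac\varepsilon{\sqrt{1+r^2}}+\varepsilon,\qquad b=1+\varepsilon_1\int_r^\infty a(s)^{2-n}\int_0^s\frac{a(s')^{n-2}}{(1+s'^2)^n}\,ds'\,ds.$$
The metric $\bar g=b^2dt^2+dr^2+a^2g_{S^{n-2}}$ is smooth. Since $n\ge4$, the function $b$ is bounded, and $\varepsilon r\le a\le r$. So $\bar g$ is bi-Lipschitz to the Euclidean metric. Its Ricci eigenvalues are
$$\frac{\varepsilon_1}{b(1+r^2)^n},\qquad -\frac{b''}b-(n-2)\frac{a''}a,\qquad -\frac{a''}a+(n-3)\frac{1-a'^2}{a^2}-\frac{a'b'}{ab}.$$
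We have $0<a'\le1$, $b'\le0$ and
$$-\frac{a''}a\ge\varepsilon(1+r^2)^{-3/2},\qquad b''\le C_\varepsilon\varepsilon_1(1+r)^{1-n}.$$
As $n\ge4$, all three eigenvalues are positive when $\varepsilon_1=\varepsilon_1(\varepsilon)>0$ is small. Now put
$$g_\varepsilon=\bar g+\varepsilon_2\int_{-\infty}^tH\,dt.$$
The added tensor is supported where $r$ is bounded, and it is independent of $t$ for large $|t|$. Thus, for small $\varepsilon_2=\varepsilon_2(\varepsilon)>0$, the metric $g_\varepsilon$ still has $\mathrm{Ric}>0$ and is bi-Lipschitz to the Euclidean metric. We choose $\varepsilon_1,\varepsilon_2$ so small that $g_\varepsilon\to g_0$ in $C^\infty_{loc}$ as $\varepsilon\to0$.

**Step 3. The identity.** Let $u$ be a solution on $(\mathbb R^n,g_\varepsilon)$ as in (a) or (b). There are radii $\rho\to\infty$ with
$$\int_{\partial D_\rho}|T|\le C\rho^{n-1-p(m+1)}.$$
This follows from Lemma 5.2 in case (a), and from Caccioppoli's inequality in case (b). The exponent is negative because $\alpha<\bar p_s$. The Lie derivative of $g_\varepsilon$ along the bounded field $\partial_t$ is $\varepsilon_2H$. So (5.1) gives
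$$\int\langle T,H\rangle_{g_\varepsilon}\,d\mathrm{Vol}_{g_\varepsilon}=0. \tag{5.5}$$

**Step 4. The contradiction.** Suppose that such solutions $u_j$ exist for $\varepsilon=\varepsilon^{(j)}\to0$, with exponents $\alpha_j\to\alpha\in I$. Put
$$\kappa_j^p=\int\varphi|\nabla u_j|^p+u_j(o)^{\alpha_j+1},\qquad w_j=\frac{u_j-u_j(o)}{\kappa_j}.$$
Along a subsequence, $\int\varphi|\nabla w_j|^p\to A\in[0,1]$. Lemma 5.3 shows that, uniformly on $B_{2R_0}$,
$$\frac{F(u_j)}{\kappa_j^p}\to\frac{1-A}{\alpha+1},\qquad |\Delta_pw_j|\le Cu_j(o)^{(\alpha_j+1-p)/p}\to0.$$
Hence, along a further subsequence, $\nabla w_j$ converges locally uniformly in $B_{R_0}$ to $\nabla w$. Here $w$ is $p$-harmonic for $g_0$, and $\int_{B_{R_0}}|\nabla w|^p\le A$.

Divide (5.5) by $\kappa_j^p$. Since $|H|\le C\varphi$, replacing $g_\varepsilon$ by $g_0$ causes an error $o(1)$. Now (5.4) and Lemma 5.1 give
$$0\ge-C_p\int\chi|\nabla'w|^p+\frac{n-p}p\eta A+\frac{1-A}{2(\alpha+1)}\int\chi\ \ge\ \frac{n-p}{2p}\eta A+\frac{1-A}{2(\alpha+1)}\int\chi\ >\ 0.$$
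This contradiction shows that $g_\varepsilon$ has the required properties for every small $\varepsilon$. ∎

The tangent cone of $g_\varepsilon$ at infinity is the product of $\mathbb R$ with the cone over a sphere of radius $\varepsilon$. It contains a line, although the manifold contains none.

## Appendix A. Stability and a local estimate

**Lemma A.1.** *Let $M_{\ell_j}\to\mathcal C$, and let $\Omega\subset\mathcal C$ be open. Suppose that $-\Delta_pv_j=f_j$ on sets converging to $\Omega$, with $v_j$ and $f_j$ locally uniformly bounded. Then a subsequence of $v_j$ converges locally uniformly to some $v\in W^{1,p}_{loc}(\Omega)$. If $f_j\to f$ locally uniformly off a closed null set, then $-\Delta_pv=f$.*

*Proof.* Fact 1 gives the compactness and local energy bounds. The energies $\mathcal E(v)=\frac1p\int|\nabla v|^p$ $\Gamma$-converge with respect to strong $L^p$ convergence [AH, §8].

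Let $\zeta$ be Lipschitz with compact support in $\Omega$. After multiplying by a cutoff, we may assume that $v_j$ and $v$ have compact support, and that the equations hold on a neighbourhood $\Omega'$ of $\operatorname{supp}\zeta$. Let $z_j$ be a recovery sequence for $v+\zeta$. Take a cutoff $\theta$ supported in $\Omega'$ and equal to $1$ near $\operatorname{supp}\zeta$, and put
$$a_j=\theta z_j+(1-\theta)v_j,\qquad b_j=\theta v_j+(1-\theta)z_j.$$
Since $(z_j-v_j)\nabla\theta\to0$ in $L^p$, convexity gives
$$\mathcal E(a_j)+\mathcal E(b_j)\le\mathcal E(z_j)+\mathcal E(v_j)+o(1).$$
The minimality of $v_j$ gives $\mathcal E(v_j)\le\mathcal E(a_j)-\int f\zeta+o(1)$. As $b_j\to v$, we conclude that $\mathcal E(v)\le\mathcal E(v+\zeta)-\int f\zeta$. This holds for all $\zeta$, which gives the equation. ∎

**Lemma A.2.** *Let $\Phi(t)=(1+t)^{p-2}t^2$. Assume that $\langle\mathcal A(\zeta),\zeta\rangle\ge c\,\Phi(|\zeta|)$ and $|\zeta||\mathcal A(\zeta)|\le C\Phi(|\zeta|)$. If $|\operatorname{div}\mathcal A(\nabla\psi)|\le\kappa$ and $|\psi|\le\rho$ on a ball $B_{2\rho}$ of a tangent cone, then*
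$$\int_{B_\rho}\Phi(|\nabla\psi|)\le C\int_{B_{2\rho}}\big(\rho^{-2}\psi^2+\kappa|\psi|\big),\qquad \sup_{B_\rho}|\psi|\le C\Big(\rho^{-n}\int_{B_{2\rho}}\psi^2\Big)^{1/2}+C\kappa\rho^2.$$

*Proof.* Scale to $\rho=1$, and let $q=\max\{p,2\}$. The function $\Phi(t)/t$ is increasing and $\Phi(t)/t^q$ is nonincreasing. Distinguishing the cases $s\le\varepsilon\theta t$ and $s>\varepsilon\theta t$, we obtain
$$\theta^{q-1}s\,\Phi(t)/t\le\varepsilon\theta^q\Phi(t)+C_\varepsilon\Phi(s),\qquad 0\le\theta\le1.$$
Let $w=(\psi-k)^+\le1$ with $k\ge0$, and let $\theta$ be a cutoff. Testing with $\theta^qw$ gives
$$\int\theta^q\Phi(|\nabla w|)\le C\int_{\operatorname{supp}\theta}\big((1+\|\nabla\theta\|_\infty)^qw^2+\kappa w\big). \tag{A.1}$$
Taking $k=0$ for $\pm\psi$ proves the first estimate.

Since $w|\nabla w|\le w^2+C\Phi(|\nabla w|)$, the Sobolev inequality bounds $\|\theta^qw^2\|_{n/(n-1)}$ by the right side of (A.1). For $k\ge\kappa$ put
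$$Y_i=k^{-2}\int_{B_{1+2^{-i}}}\big(\psi-k(1-2^{-i})\big)_+^2.$$
The Hölder and Chebyshev inequalities give $Y_{i+1}\le C^{i+1}Y_i^{1+1/n}$. Hence $Y_i\to0$ when $k=\kappa+C'\|\psi\|_{L^2(B_2)}$ with $C'$ large. So $\psi\le k$ on $B_1$, and the same argument applies to $-\psi$. ∎
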